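\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{pro}{\sc Proposition}
\newtheorem{thm}[pro]{\sc Theorem}
\newtheorem{lem}[pro]{\sc Lemma}
\newtheorem*{thmintro}{\sc Th\'eor\`eme}
\theoremstyle{definition}
\newtheorem*{dei}{\sc Definition}
\newtheorem*{Rq}{\sc Remark}
\newtheorem*{exem}{\sc Examples}
\newtheorem*{ex}{\sc Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\ac}{\scriptstyle \textrm{!`}}
\newcommand{\Lc}{\circ^{\mathbb{L}}}

\begin{document}

\begin{center}
{\LARGE\bf A Koszul criterion for PROPs\\[4pt] without weight or augmentation}
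\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip15pt \hrule \vskip12pt

\noindent\textbf{Abstract}\smallskip

Vallette's Koszul criterion applies to weight-graded augmented PROPs in characteristic $0$. We prove a criterion that needs neither a weight nor an augmentation, and we show that every acyclic complex of Koszul type extending that of a presentation comes from a resolution. The original statement fails in positive characteristic; we prove a derived version over any ring. As an application, the PROP of invariant tensors of a semisimple group $G\subset GL(V)$ has a finite resolution if and only if the adjoint representation is the restriction of a virtual representation of $GL(V)$.

\medskip
\noindent\textbf{R\'esum\'e}\smallskip

\textbf{Un crit\`ere de Koszul pour les PROPs sans poids ni augmentation.} Nous \'etendons le crit\`ere de Koszul aux PROPs qui ne sont ni augment\'es ni gradu\'es par un poids, et nous l'appliquons aux PROPs de tenseurs invariants.

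\vskip12pt \hrule \vskip12pt

\subsection*{Version fran\c caise abr\'eg\'ee}$\ $\smallskip

En caract\'eristique nulle, nous associons \`a tout morphisme de PROPs $f:(\F(W),d)\to\Po$ de source quasi-libre un complexe de Koszul bilat\`ere $K(f)=\Po\circ S(I\oplus\Sigma W)\circ\Po$.

\begin{thmintro}
Supposons les deux PROPs concentr\'es en degr\'es positifs ou nuls et $H_0(f)$ bijectif. Alors $f$ est un quasi-isomorphisme si et seulement si $K(f)\to\Po$ en est un.
\end{thmintro}

De plus, tout complexe acyclique de cette forme qui prolonge celui d'une pr\'esentation provient d'une r\'esolution. On en d\'eduit l'obstruction \`a l'existence d'une r\'esolution finie pour les PROPs de tenseurs invariants. Sur un anneau quelconque, le crit\`ere subsiste \`a condition de d\'eriver toutes les constructions.

\vskip12pt \hrule \vskip12pt

\section*{\bf Introduction}

B. Vallette \cite{V1,V2} extended to PROPs the Koszul duality of algebras \cite{P} and operads \cite{GK,F}. His main theorem concerns a weight-graded augmented PROP $\Po$ in characteristic $0$, generated by a properad. It says that the cobar construction on the dual $\Po^{\ac}$ resolves $\Po$ exactly when the Koszul complex $\Po^{\ac}\boxtimes\Po$ is acyclic.

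Many PROPs escape these hypotheses. The relations of bialgebras are not homogeneous, and units or dualities rule out an augmentation. Resolutions of such PROPs were obtained by M. Markl \cite{M}, S. Merkulov and B. Vallette \cite{MV}, I. G\'alvez-Carrillo, A. Tonks and B. Vallette \cite{GTV}, and J. Hirsh and J. Mill\`es \cite{HM}. The small resolutions in these works come from sufficient conditions: the PROP has to degenerate to a homogeneous Koszul one.

We give a necessary and sufficient condition, valid for arbitrary relations and arbitrary differentials (Theorem~\ref{criterion}). It contains Vallette's theorem. Without a weight there may be no dual coPROP to suggest a resolution. We therefore show that the resolution can be built from the acyclic complex (Theorems~\ref{realization} and~\ref{finitetype}), following the pattern of C.~T.~C. Wall's theorems on CW-complexes \cite{W}. Section~3 uses this to decide which PROPs of invariant tensors have finite resolutions (Theorem~\ref{invariants}). In Section~4 we show that the theorem of \cite{V1} is false in every positive characteristic, in contrast with B. Fresse's theorem for operads \cite{F}, and we prove the derived statement that replaces it (Theorem~\ref{derived}).

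In Sections 1 to 3, the ground field $k$ has characteristic $0$.

\section{\bf PROPs and Koszul complexes}

\subsection{Quasi-free PROPs}

Our $\Sy$-bimodules $(M(m,n))_{m,n\geq0}$ have a homological degree in $\mathbb Z$. They also have a weight in $\mathbb N$, preserved by all maps. This is no restriction, since everything may be put in weight $0$. The part of weight $w$ is $M^{(w)}$.

We write $\otimes$ for the concatenation product, and we set
$$S(M)=\bigoplus_{r\ge0}(M^{\otimes r})_{\Sy_r},\qquad
(M\circ N)(m,n)=\bigoplus_{l\geq 0}M(m,l)\otimes_{\Sy_l}N(l,n).$$
Let $I$ be spanned by one element $e$ of biarity $(1,1)$. The unit for $\circ$ is $\tI=S(I)$. Apart from the empty graph, the product $M\boxtimes N$ of \cite{V1} is $S(M)\circ S(N)$.

A \emph{PROP} $\Po$ is a dg symmetric strict monoidal category with monoid of objects $\mathbb N$; the morphisms from $n$ to $m$ form $\Po(m,n)$. A $\Po$-module is a dg module over the underlying category. We write $M\circ_\Po N$ for the tensor product of a right and a left module. Its derived functor $M\Lc_\Po N$ is computed by the bar construction $\bigoplus_r M\circ(\Sigma\Po)^{\circ r}\circ N$, where $\Sigma$ is the suspension.

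The free PROP on $W$ is $\F(W)=\bigoplus_\Gamma W(\Gamma)_{\mathrm{Aut}\,\Gamma}$. Here $\Gamma$ runs over the directed graphs with labelled legs and no oriented cycle, connected or not, and $W(\Gamma)$ is the space of decorations of the vertices by $W$.

\begin{dei}[Quasi-free PROP]
A PROP $\Q=(\F(W),d)$ is \emph{quasi-free} if $W$ is a direct sum of \emph{stages} $W_i$, $i\geq0$, such that $d(W_i)$ lies in $\Q_{<i}=\F(W_{<i})$.
\end{dei}

When $W$ is non-negatively graded, its decomposition by degree has this property.

\subsection{Tate complexes}

The $\Po$-bimodules form a symmetric monoidal category under Day convolution, in which $\Po$ is a commutative algebra. The free commutative algebra on an $\Sy$-bimodule $U$ is $\Po\circ S(U)\circ\Po$, with product
$$(p\,u\,q)\cdot(p'u'q')=\pm(p\otimes p')\,(uu')\,(q\otimes q').$$
Morphisms and derivations of this algebra can thus be prescribed freely on $U$. The next definition transposes J. Tate's adjunction of variables \cite{T}.

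\begin{dei}[Tate complex]
A \emph{Tate complex} of $\Po$ on $W=\bigoplus W_i$ is a commutative algebra in dg $\Po$-bimodules of the form
$$T=\big(\Po\circ S(I\oplus\Sigma W)\circ\Po,\ d\big),$$
where $de=0$, where $d(\Sigma W_i)$ lies in the subalgebra generated by $e$ and $\Sigma W_{<i}$, and where the morphism $\varepsilon:T\to\Po$ given by $e\mapsto\id$, $\Sigma W\mapsto0$ is a chain map. We put $\bar T=\ker\varepsilon$, and we call $T$ \emph{acyclic} if $H_*(\bar T)=0$.
\end{dei}

The formula $\delta(p)=p\,e^n-e^m p$, for $p\in\Po(m,n)$, defines an equivariant chain map $\delta:\Po\to\bar T$. All the liftings below are chosen equivariantly, which is possible because $\Sy$-bimodules are semisimple.

\subsection{The Koszul complex of a morphism}

Let $\Q=(\F(W),d)$ be quasi-free. A \emph{Koszul differential} is a structure of Tate complex on $K(\Q)=\Q\circ S(I\oplus\Sigma W)\circ\Q$ such that
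$$d(\Sigma w)=\delta(w)-h(w),\qquad h(w)\in\bar K(\Q_{<i})\quad\text{for }w\in W_i.$$

\begin{pro}\label{acyclic}
Every Koszul differential makes $K(\Q)$ acyclic. Every Koszul differential on $K(\Q_{<i})$ extends to $K(\Q)$. In particular, Koszul differentials exist.
\end{pro}

\begin{proof}
Let $d_0$ be the derivation that vanishes on $\Q$ and on $e$ and sends $\Sigma w$ to $\delta(w)$. We first show that $(\bar K(\Q),d_0)$ is acyclic.

The space $K(\Q)$ is spanned by decorated graphs $\Gamma$ whose vertices are distributed among three levels, corresponding to the three factors. The flow goes from the right factor to the left factor, and no edge joins two middle vertices. The factors $e$ are the edges that cross the middle level. Each middle vertex carries a suspension, and $d_0$ moves it to the left or to the right, with opposite signs. Hence
$$(K(\Q),d_0)=\bigoplus_\Gamma\big(W(\Gamma)\otimes_k C_*(X_\Gamma)\big)_{\mathrm{Aut}\,\Gamma},$$
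where $C_*(X_\Gamma)$ is the cellular chain complex of the cubical complex
$$X_\Gamma=\big\{\,t\in[0,1]^{\mathrm{Vert}(\Gamma)}\ :\ t_u=0\text{ or }t_v=1\text{ for every edge }u\to v\,\big\}.$$
The map $\varepsilon$ is induced by the augmentations $C_*(X_\Gamma)\to k$. If $\Gamma$ has a vertex, it has a vertex $u$ with no incoming internal edge. Decreasing $t_u$ retracts $X_\Gamma$ by deformation onto $\{t_u=0\}=X_{\Gamma\setminus u}$. By induction $X_\Gamma$ is contractible. The claim follows, since taking coinvariants is exact.

Now grade $K(\Q)$ by the sequence $(n_0,n_1,\dots)$, where $n_i$ counts the vertices decorated by $W_i$ or $\Sigma W_i$. Compare two sequences at the largest index where they differ. This is a well-order. The maps $d_0$ and $\varepsilon$ preserve the grading, and $d-d_0$ lowers it strictly. The leading term of a $d$-cycle of $\bar K(\Q)$ is therefore of the form $d_0b$. Subtracting $db$ lowers the leading term, so every cycle is a boundary.

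Finally, suppose that $d$ is given on $K(\Q_{<i})$, and let $w\in W_i$. The cycle $\delta(dw)$ of $\bar K(\Q_{<i})$ is a boundary $dh(w)$, by what precedes. Setting $d(\Sigma w)=\delta(w)-h(w)$ gives $d^2=0$. We continue stage by stage.
\end{proof}

\begin{dei}[Koszul complex]
Fix a Koszul differential. For a right $\Q$-module $M$ and a left $\Q$-module $N$, put
$$K(M,N)=M\circ_\Q K(\Q)\circ_\Q N=M\circ S(I\oplus\Sigma W)\circ N.$$
The \emph{Koszul complex} of a morphism $f:\Q\to\Po$ is the Tate complex $K(f)=K(\Po,\Po)$.
\end{dei}

Applied to the middle factor alone, the grading above gives a well-ordered filtration of $K(\Q)$ whose quotients are free bimodules. So $K(\Q)$ is a cofibrant resolution of the bimodule $\Q$, and for every choice of Koszul differential
\begin{equation}\label{tor}
K(M,N)\simeq M\Lc_\Q N.
\end{equation}

\begin{ex}
Let $\Co=I\oplus\bar\Co$ be a connected weight-graded dg coproperad with positive arities, and let $\Q=\F(\Sigma^{-1}\bar\Co)$ be the PROP generated by its cobar construction. It is quasi-free: order the generators by weight and, in each weight, put the cycles of $\bar\Co$ first.

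The $\Sy$-bimodule $S(\Co)$ is a comonoid for $\circ$. Let $\tau:S(\Co)\to\Q$ send $c\,e^r$ to $\Sigma^{-1}c\otimes\id_r$ for $c\in\bar\Co$, and vanish on the other monomials. This is a twisting morphism. Indeed, on monomials with one factor in $\bar\Co$ the Maurer--Cartan equation defines the cobar differential. On those with two factors it is the interchange law, and on the others it is trivial. With the suitable sign convention, the two-sided twisted differential of $\Q\circ S(\Co)\circ\Q$ is a Koszul differential. For $\Co=\Po^{\ac}$, the complexes $K(\tI,\Po)$ and $K(\Po,\tI)$ are the two Koszul complexes of \cite{V1}.
\end{ex}

\begin{Rq}
For cobar constructions, Proposition~\ref{acyclic} is close to the acyclicity results of \cite{V2} and \cite[Section 5]{HM}, and to the resolution of the properad of morphisms by E. Hoffbeck, J. Leray and B. Vallette \cite{HLV2}. The product and coproduct of $S(\Co)$ are used in \cite{HLV1}.
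\end{Rq}

\section{\bf Koszul duality without weight}

\subsection{A Hurewicz lemma}

Let $f:\Q\to\Po$ have quasi-free source, and let $J$ be the cone of $f$. A cycle of $J$ is a pair $(a,p)$ with $a\in\Q$, $p\in\Po$, $da=0$ and $dp=f(a)$. By Proposition~\ref{acyclic}, $\delta(a)=dh$ for some $h\in\bar K(\Q)$. We set
$$\eta(a,p)=[\,\delta(p)-f(h)\,]\in H_*(\bar K(f)).$$

\begin{lem}\label{hurewicz}
\emph{(a)} We have $\bar K(f)\simeq J\Lc_\Q\Po$, and $\eta$ is the map induced in homology by the unit $J\to J\Lc_\Q\Po$.

\emph{(b)} Suppose that $\Q$ and $\Po$ are non-negatively graded and that $H_0(f)$ is bijective. Then $H_{<r}(J)=0$ if and only if $H_{<r}(\bar K(f))=0$. In this case $\eta:H_r(J)\to H_r(\bar K(f))$ is bijective.
\end{lem}

\begin{proof}
(a) The complex $K(J,\Po)$ is the cone of $K(\Q,\Po)\to K(\Po,\Po)$. By \eqref{tor}, the augmentation $K(\Q,\Po)\to\Po$ is a quasi-isomorphism. Hence so is the inclusion $\bar K(f)\to K(J,\Po)$.

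The unit is represented by $(a,p)\mapsto(a\,e^n,p\,e^n)$. The chain map $(a,p)\mapsto(e^mf(a),e^mp)$ factors through the cone of $\id_\Po$, so it vanishes in homology. The unit therefore sends the class of $(a,p)$ to that of $(\delta(a),\delta(p))$. Adding the boundary of $(h,0)$ gives $(0,\delta(p)-f(h))$.

(b) If $H_{<r}(J)=0$, the homology of $J\Lc_\Q\Po$ vanishes below degree $r$. In degree $r$ it is $H_r(J)\circ_{H_0\Q}H_0\Po=H_r(J)$. Since $J$ is bounded below, the two complexes have their first non-zero homology in the same degree.
\end{proof}

\subsection{Koszul criterion}

The part $\Po^{(0)}$ of weight $0$ is a quotient of $\Po$, hence a $\Po$-bimodule.

\begin{thm}[Koszul criterion]\label{criterion}
Let $f:\Q\to\Po$ be a morphism of PROPs with quasi-free source. Suppose that $\Q^{(0)}$ and $\Po^{(0)}$ are non-negatively graded and that $H_0(f^{(0)})$ is bijective. Then, if one of the following maps is a quasi-isomorphism, all of them are:
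\begin{itemize}
\item[$(0)$] $K(\Po,\Po)\to\Po$;
\item[$(1)$] $K(\Po^{(0)},\Po)\to\Po^{(0)}$;
\item[$(1')$] $K(\Po,\Po^{(0)})\to\Po^{(0)}$;
\item[$(2)$] $K(\Po^{(0)},\Po^{(0)})\to\Po^{(0)}\Lc_\Po\Po^{(0)}$;
\item[$(2')$] $f:\Q\to\Po$.
\end{itemize}
In particular, for non-negatively graded PROPs with no weight and no augmentation, $f$ is a quasi-isomorphism if and only if $H_0(f)$ is bijective and $K(f)$ is acyclic.
\end{thm}

\begin{proof}
Let $\mathcal A$ be $\Po$ or $\Q$, and let $M$ be a right $\mathcal A$-module that is acyclic in weights $<w$. It is quasi-isomorphic to its submodule of weights $\geq w$. The bar construction then shows that $M\Lc_{\mathcal A}N$ is acyclic in weights $<w$, and that
\begin{equation}\label{weight}
(M\Lc_{\mathcal A}N)^{(w)}\simeq M^{(w)}\Lc_{\mathcal A^{(0)}}N^{(0)}.
\end{equation}
The same holds with the two sides exchanged.

Put $D=\bar K(f)$. By \eqref{tor}, the homotopy fibres of the maps $(0)$, $(1)$, $(1')$ and $(2)$ are
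$$D,\qquad\Po^{(0)}\Lc_\Po D,\qquad D\Lc_\Po\Po^{(0)},\qquad\Po^{(0)}\Lc_\Po D\Lc_\Po\Po^{(0)}.$$
If $D$ is acyclic, so are all four. Otherwise, let $w$ be the least weight in which $D$ has homology. By \eqref{weight}, all four have the homology of $D^{(w)}$ in weight $w$. So the first four conditions are equivalent.

If $J$ is acyclic, so is $D$, by Lemma~\ref{hurewicz}(a). Conversely, suppose that $D$ is acyclic. Lemma~\ref{hurewicz}(b), applied to $f^{(0)}$, shows that $f^{(0)}$ is a quasi-isomorphism. If $J$ is acyclic in weights $<w$, then \eqref{weight} gives
$$D^{(w)}\simeq J^{(w)}\Lc_{\Q^{(0)}}\Po^{(0)}\simeq J^{(w)}.$$
By induction on $w$, the cone $J$ is acyclic.
\end{proof}

\begin{Rq}
Vallette's theorem is the case $\Po^{(0)}=\tI$ and $\Q=\B^c(\Po^{\ac})$. Indeed, \eqref{tor} applied to the bar-cobar resolution of \cite{V2} identifies the map $(2)$ with $\Po^{\ac}\hookrightarrow\B(\Po)$. For associative algebras without weight, the equivalence of $(0)$ and $(2')$ is folklore.
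\end{Rq}

\begin{exem}
Neither hypothesis can be dropped, and $\Po^{(0)}$ cannot be replaced by $\tI$. In these examples everything has weight $0$.

(a) Let $\Q=\tI$, and let $\Po$ be its quotient in which $\Po(n,n)$ is the trivial representation. Then $K(f)=\Po\circ\Po=\Po$ is acyclic, but $H_0(f)$ is not injective.

(b) Let $\Q$ be free on one generator $u$ of biarity $(0,0)$ and degree $2$, and let $\Po=\Q[u^{-1}]$. Then $H_0(f)$ is bijective and $K(f)$ is acyclic by \eqref{tor}, but $f$ is not a quasi-isomorphism.

(c) Take generators $x,y,z$ of biarity $(1,1)$ and degrees $0,1,2$, with $dx=dy=0$ and $dz=y-xy$. The projection of $\Q=\F(x,y,z)$ onto $\Po=\F(x)$ is a morphism of augmented PROPs, bijective on $H_0$. Taking $h(z)=\Sigma y-x\,\Sigma y-(\Sigma x)y$, we get in $K(f)$
$$d(\Sigma x)=xe-ex,\qquad d(\Sigma y)=0,\qquad d(\Sigma z)=(x-1)\Sigma y.$$
So $K(\tI,\Po)\to\tI$ is a quasi-isomorphism. The map $K(\Po,\tI)\to\tI$ is not, and therefore $f$ is not.
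\end{exem}

\subsection{Realization of Tate complexes}

Until the end of Section~3, all objects are non-negatively graded and have weight $0$. A \emph{resolution} of $\Po$ is a quasi-isomorphism $(\F(W),d)\to\Po$. A \emph{presentation} is a morphism $f_1:(\F(W_0\oplus W_1),d)\to\Po$, with $W_i$ in degree $i$, that is bijective on $H_0$.

\begin{lem}\label{step}
Let $f:\Q\to\Po$ be bijective on $H_0$, with $\Q$ quasi-free on finitely many stages. Suppose that $H_{<r}(\bar K(f))=0$ for some $r\geq1$. Let $T$ be a Tate complex obtained from $K(f)$ by adjoining variables $\Sigma U$, with $U$ in degree $r$. Then one can adjoin $U$ to $\Q$ and extend $f$ to a morphism $f'$, bijective on $H_0$, such that $K(f')\cong T$ under $K(f)$.
\end{lem}

\begin{proof}
By Lemma~\ref{hurewicz}, the class of $d_T(\Sigma u)$ is $\eta(a_u,p_u)$ for a cycle $(a_u,p_u)$ of degree $r$ in $J$. Set $du=a_u$ and $f'(u)=p_u$. The differential of $\Sigma u$ in $K(f')$ is $\delta(p_u)-f(h(u))$, which represents $\eta(a_u,p_u)$. It is thus equal to $d_T(\Sigma u)+db_u$ with $b_u\in\bar K(f)$. The isomorphism is $\Sigma u\mapsto\Sigma u+b_u$. Since $r\geq1$, the new $H_0$ is a quotient of $H_0(\Q)$, so $H_0(f')$ is bijective.
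\end{proof}

\begin{thm}[Realization]\label{realization}
Let $W=\bigoplus_{i\ge0}W_i$, with $W_i$ in degree $i$, and let $f_1$ be a presentation of $\Po$ on $W_0\oplus W_1$. Then $f_1$ extends to a resolution $(\F(W),d)\to\Po$ if and only if $K(f_1)$ extends to an acyclic Tate complex $T$ on $W$. Every such $T$ is isomorphic to the Koszul complex of a resolution.
\end{thm}

\begin{proof}
The condition is necessary by Proposition~\ref{acyclic} and Theorem~\ref{criterion}. Conversely, let $T_{<r}\subset T$ be generated by $e$ and $\Sigma W_{<r}$. It agrees with $T$ in degrees $\le r$, so $H_{<r}(\bar T_{<r})=0$. Starting from $T_{<2}=K(f_1)$, apply Lemma~\ref{step} with $U=W_r$ for $r=2,3,\dots$. We obtain a morphism $f$, bijective on $H_0$, with $K(f)\cong T$. It is a resolution by Theorem~\ref{criterion}.
\end{proof}

A resolution or a Tate complex on $W$ is \emph{finite} if $\bigoplus_{m,n}W(m,n)$ is finite-dimensional. It has \emph{finite type} if this holds in each degree. For finite type, no compatibility between the presentation and the complex is needed.

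\begin{thm}\label{finitetype}
A PROP $\Po$ has a resolution of finite type if and only if $H_0(\Po)$ is finitely presented and $\Po$ has an acyclic Tate complex of finite type.
\end{thm}

\begin{proof}
Necessity is clear. Conversely, let $T$ be acyclic of finite type. Suppose that $f:\Q\to\Po$ has finitely many generators, is bijective on $H_0$, and that $K=K(f)$ satisfies $H_{<r}(\bar K)=0$. A finite presentation provides such an $f$ for $r=1$. By Lemma~\ref{step}, induction and Theorem~\ref{criterion}, it is enough to kill $H_r(\bar K)$ with finitely many variables of degree $r+1$.

Embed $K$ in an acyclic Tate complex $K'$ by adjoining variables of degree $>r$. Since $\bar T$ and $\bar K'$ are acyclic, we can construct, stage by stage, morphisms $\alpha:K\to T$ and $\beta:T\to K'$ that preserve $e$ and $\varepsilon$. In the same way we construct a homotopy $K\to K'[t,dt]$ from the inclusion to $\beta\alpha$, constant on $e$ and after composition with $\varepsilon$.

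Some finite Tate subcomplex $K''\subset K'$ contains $K$, carries this homotopy, and contains the images under $\beta$ of the variables of degree $\le r+1$. Let $z$ be an $r$-cycle of $\bar K$. Then $\alpha(z)$ is a boundary in $\bar T$, so $\beta\alpha(z)$ and $z$ are boundaries in $\bar K''$. The new variables of degree $r+1$ of $K''$ therefore kill $H_r(\bar K)$.
\end{proof}

\section{\bf PROPs of invariant tensors}

Let $k$ be algebraically closed and let $V$ have dimension $N\geq1$. Let $G\subset GL(V)$ be a reductive group, not necessarily connected, with $\det(G)$ finite. Semisimple groups and finite groups are examples. We write $\g$ for its Lie algebra, $\Oc(G)$ for its coordinate ring and $R(G)$ for its representation ring. The \emph{PROP of invariant tensors} is
$$\Po_G(m,n)=\mathrm{Hom}_G(V^{\otimes n},V^{\otimes m}).$$
It has no augmentation, because the antisymmetrizing idempotent $\alt_{N+1}\in k[\Sy_{N+1}]$ vanishes in it. Its generators and relations are the subject of the two fundamental theorems of invariant theory. A resolution describes all the higher syzygies.

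\begin{thm}\label{invariants}
The PROP $\Po_G$ has a resolution of finite type, and a resolution generated in degrees $0$, $1$, $2$. Moreover, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Po_G$ has a finite resolution;
\item[(ii)] $\Po_G$ has a finite resolution generated in degrees $0$, $1$, $2$;
\item[(iii)] the class of $\g$ lies in the image of the restriction $R(GL(V))\to R(G)$.
\end{itemize}
\end{thm}

\subsection{Finite presentation}

Since $G$ is closed in $\mathrm{End}(V)$, every irreducible $G$-module is a summand of a tensor power of $V$. The completion of $\Po_G$ under finite sums and summands is thus the category $\mathrm{Rep}(G)$.

\begin{lem}\label{fp}
The PROP $\Po_G$ is finitely presented.
\end{lem}

\begin{proof}
Choose $r\geq1$ such that $G\subset H=\{g:\det(g)^r=1\}$. We claim that $\Po_H$ is generated by $\omega$ of biarity $(rN,0)$ and $\omega^*$ of biarity $(0,rN)$, with relations
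$$\omega^*\omega=1,\qquad\omega\omega^*=\alt_N^{\otimes r},\qquad\alt_{N+1}=0.$$
The PROP $\Po'$ so presented maps to $\Po_H$, since $(\Lambda^NV)^{\otimes r}$ is a trivial $H$-module. Both vanish in biarity $(m,n)$ unless $rN$ divides $m-n$. If $arN+n=brN+m=j$, an element $\phi$ of either PROP can be recovered, by the first relation, from
$$\tilde\phi=(\omega^{\otimes b}\otimes\id_m)\,\phi\,(\omega^{*\otimes a}\otimes\id_n).$$
For $a$ and $b$ large, an element $\phi$ of $\Po'$ can be written $(\omega^{*\otimes b}\otimes\id_m)\,\sigma\,(\omega^{\otimes a}\otimes\id_n)$ with $\sigma\in k[\Sy_j]$. Then $\tilde\phi$ comes from $k[\Sy_j]$, by the second relation. By Schur--Weyl duality, the map $k[\Sy_j]\to\Po_H(j,j)$ is onto, and its kernel is the ideal generated by $\alt_{N+1}$ (zero if $j\le N$). So $\Po'\to\Po_H$ is bijective.

Next, PROPs under $\Po_H$ are equivalent to commutative algebras $B$ with a rational action of $H$, through
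$$B\longmapsto\big(\mathrm{Hom}(V^{\otimes n},V^{\otimes m})\otimes B\big)^H.$$
This is a standard Tannakian argument (compare \cite{DM,I}). A morphism out of $\Po_H$ extends to a symmetric monoidal functor $F$ on $\mathrm{Rep}(H)$. By semisimplicity, the lax symmetric monoidal functor $X\mapsto\mathrm{Hom}(1,FX)$ is $(X\otimes B)^H$ for a unique commutative algebra $B$. Duality in $\mathrm{Rep}(H)$ then recovers all the morphisms $FX\to FY$ and their compositions from $B$.

The PROP $\Po_G$ corresponds to $B=\Oc(H)^G$, which is finitely generated by Hilbert's theorem. So $B$ is presented by finite-dimensional $H$-modules of generators and relations. Hence $\Po_G$ is a compact object among PROPs under $\Po_H$, that is, it is finitely presented over $\Po_H$.
\end{proof}

\subsection{Tate complexes of $\Po_G$}

For a $\Po_G$-bimodule $M$, put $\Phi(M)=V^{*\otimes\bullet}\circ_{\Po_G}M\circ_{\Po_G}V^{\otimes\bullet}$. Since $\mathrm{Rep}(G)$ is semisimple, $\Phi$ is an equivalence onto the category of rational $G\times G$-modules. It is symmetric monoidal, because $V^{\otimes\bullet}$ and $V^{*\otimes\bullet}$ are. Matrix coefficients identify $\Phi(\Po_G)$ with $\Oc(G)$. The free bimodule on $U$ goes to
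$$U[V]=\bigoplus_{m,n}V^{*\otimes m}\otimes_{\Sy_m}U(m,n)\otimes_{\Sy_n}V^{\otimes n}.$$
A Tate complex on $W$ is therefore the same as a $G\times G$-equivariant commutative dg algebra
$$A=\big(\Oc(\mathrm{End}\,V)\otimes\mathrm{Sym}(\Sigma W[V]),\ d\big)\longrightarrow\Oc(G),$$
where the map is the restriction of functions.

We shall use three facts. First, every finite-dimensional $G\times G$-module is a summand of some $U[V]$ with $U$ finite-dimensional. Second, as modules over the diagonal $G$, these $U[V]$ are exactly the restrictions of the finite-dimensional rational $GL(V)$-modules. Indeed, an irreducible one is a Schur functor of $V$ times a power of $\Lambda^NV^*$. Third, an equivariant $\Oc(G)$-module $M$ is induced from its fibre $M_1$ at the identity, so that
\begin{equation}\label{frob}
\mathrm{Hom}_{G\times G}(X,M)=\mathrm{Hom}_G(X,M_1).
\end{equation}

Let $\mathfrak m\subset A$ be the kernel of evaluation at the identity. Then $L(A)=\mathfrak m/\mathfrak m^2$ is a complex of $G$-modules with underlying module $(V^*\otimes V)\oplus\Sigma W[V]$.

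\begin{lem}\label{cotangent}
Suppose that $H_0(A)=\Oc(G)$ and that $H_i(A)=0$ for $0<i<r$, where $r\ge1$. Then $H_0L(A)=\g^*$ and $H_iL(A)=0$ for $0<i<r$, and the natural map $H_r(A)_1\to H_rL(A)$ is bijective. In particular, $A\to\Oc(G)$ is a quasi-isomorphism if and only if $L(A)\to\g^*$ is.
\end{lem}

\begin{proof}
The complex $L(A)$ is the fibre at the identity of the cotangent complex of $A$. Since $G$ is smooth, the cone of $L(A)\to\g^*$ is the derived fibre of $\mathbb L_{\Oc(G)/A}$. By the Hurewicz theorem for commutative algebras \cite[\S7.4.3]{L}, this relative cotangent complex has no homology in degrees $\le r$, and the universal derivation identifies its homology in degree $r+1$ with $H_r(A)$. This gives the first assertions. The last one follows by induction on $r$, since an equivariant module with zero fibre is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invariants}]
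Start from $\Oc(\mathrm{End}\,V)$ and kill the homology of the kernel of $A\to\Oc(G)$ degree by degree. At each step the module to be killed is finitely generated over the Noetherian ring $\Oc(\mathrm{End}\,V)$. It is thus generated by the image of some $U[V]$ with $U$ finite-dimensional. We get an acyclic Tate complex of finite type. Lemma~\ref{fp} and Theorem~\ref{finitetype} then give a resolution of finite type.

Clearly (ii) implies (i). Under (i), the Koszul complex gives an algebra $A$ with $L(A)\simeq\g^*$. Taking Euler characteristics,
$$[\g^*]=[V^*\otimes V]-\sum_i(-1)^i\big[W_i[V]\big].$$
The image of $R(GL(V))$ is stable under duality, so (iii) holds.

Assume (iii). Choose a finite presentation $f_1$ and put $A=\Phi(K(f_1))$. The cone of $f_1$ has no homology in degrees $0$ and $1$. So Lemma~\ref{hurewicz} gives $H_0(A)=\Oc(G)$ and $H_1(A)=0$. By Lemma~\ref{cotangent} there is an exact sequence of $G$-modules
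$$0\to Z\to W_1[V]\to W_0[V]\to V^*\otimes V\to\g^*\to0,\qquad Z\cong H_2(A)_1.$$
Thus $[Z]$ comes from $R(GL(V))$. By semisimplicity, $Z\oplus U'[V]\cong U[V]$ for some finite-dimensional $U$ and $U'$. Add $U'$ to $W_1$ with zero differential. We still have a finite presentation, and now $Z\cong U[V]$.

By \eqref{frob}, this isomorphism comes from a $G\times G$-map $U[V]\to H_2(A)$. Lift it to the cycles and use it to adjoin $U[V]$ to $A$ in degree $3$. The new algebra $A'$ satisfies $L(A')\simeq\g^*$, so it is an acyclic Tate complex by Lemma~\ref{cotangent}. Theorem~\ref{realization} gives a resolution on $W_0\oplus W_1\oplus U$, which proves (ii).

Without (iii), choose $U=U'$ such that $U[V]$ contains every irreducible $G$-module with countably infinite multiplicity. Then $Z\oplus U'[V]\cong U[V]$ again, and the same argument gives a resolution generated in degrees $0$, $1$, $2$.
\end{proof}

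\begin{exem}
(a) Condition (iii) holds for finite groups and for $V=\g$. It also holds for $SL(V)$, $O(V)$ and $Sp(V)$, where $[\g]$ is respectively $[V^*\otimes V]-1$, $[\Lambda^2V]$ and $[\mathrm{Sym}^2V]$.

(b) It fails for $SL_2$ acting on binary cubics. Let $\zeta$ be a primitive fifth root of unity. The elements $\mathrm{diag}(\zeta,\zeta^{-1})$ and $\mathrm{diag}(\zeta^2,\zeta^{-2})$ have the same eigenvalues on $V$, but different traces on $\g$. So this PROP has no finite resolution.

(c) The PROP $\Po_{SL(V)}$ has a resolution with six generators $\omega,\omega^*,x,y,y'$ and $z$, each antisymmetric in its inputs and in its outputs. The differential is
$$dx=\omega^*\omega-1,\qquad dy=\omega\omega^*-\alt_N,\qquad dy'=\alt_{N+1},\qquad dz=\omega x-y\omega.$$
Indeed, $H_0$ is correct by the proof of Lemma~\ref{fp}. The generator $y'$ contributes nothing to $A$, since $\Lambda^{N+1}V=0$. The other five give $A=\Oc(\mathrm{End}\,V)[a,b,u,v,c]$, with
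$$db=-da=\det-1,\qquad du=dv=-a-b,\qquad dc=v-u.$$
This algebra resolves $\Oc(SL(V))$, and Theorem~\ref{criterion} applies. The example is a strict counterpart of I. Iwanari's universal property of the derived category of $GL_N$ \cite{I}.
\end{exem}

\section{\bf Arbitrary ground rings}

\subsection{Failure of the strict criterion}

We read the definitions of \cite{V1} over a field of characteristic $p$. The free PROP and the cofree coPROP are then spanned by decorated graphs modulo isomorphism, and the coproduct of a graph is the sum of its cuts.

\begin{pro}\label{charp}
In every characteristic $p>0$ there is a quadratic PROP $\Po$ with $\Po^{\ac}=\B(\Po)$, whose two Koszul complexes are acyclic, and such that $\B^c(\Po^{\ac})\to\Po$ is not a quasi-isomorphism.
\end{pro}

\begin{proof}
Take three generators of degree $0$: an antisymmetric $t$ of biarity $(p,1)$, a generator $u$ of biarity $(1,1)$, and a symmetric $b$ of biarity $(1,p)$. Let all connected graphs with two vertices be relations. The bar differential vanishes, so $\Po^{\ac}=\B(\Po)$.

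The complex $\Po^{\ac}\boxtimes\Po$ splits according to the underlying graph $\Gamma$. Before taking coinvariants, the summand of $\Gamma$ is a shifted tensor product of complexes $k\xrightarrow{\sim}k$, one for each vertex with no incoming internal edge. Such a vertex carries a labelled input, so $\mathrm{Aut}\,\Gamma$ fixes it. The summand is therefore equivariantly contractible whenever $\Gamma$ has a vertex. The same argument applies to $\Po\boxtimes\Po^{\ac}$.

The cobar construction also splits according to $\Gamma$. Its summand is spanned by the partitions of $\Gamma$ into connected blocks whose contraction creates no oriented cycle, and the differential cuts one block in two. Take $\Gamma=b\,u^{\otimes p}\,t$. The group $\mathrm{Aut}\,\Gamma=\Sy_p$ acts trivially on $\Sigma b\otimes(\Sigma u)^{\otimes p}\otimes\Sigma t$.

Let $c_j$ be the class of the partition into two blocks, one of which consists of $t$ and $j$ vertices $u$. The classes $c_0,\dots,c_p$ are linearly independent. The only partition with one block has boundary $\sum_j\pm\binom pj c_j=\pm c_0\pm c_p$, so $c_p$ is not a boundary. But $dc_p$ is the sum of $p$ equal terms, each obtained by cutting off one vertex $u$, so $dc_p=0$. Since $\Po$ has no connected part in weight $p+2$, this class maps to zero in $\Po$.
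\end{proof}

\subsection{The derived criterion}

The remedy is to replace coinvariants by homotopy coinvariants throughout. We use the language of \cite{L}.

\begin{dei}[$\infty$-PROP]
An \emph{$\infty$-PROP} is a stable presentably symmetric monoidal $\infty$-category $\Po$ with an object $x$ whose tensor powers $x^n$, $n\geq0$, are compact generators. We write $\Po(m,n)$ for the spectrum of maps $x^n\to x^m$. Morphisms are the symmetric monoidal functors that preserve colimits and $x$.
\end{dei}

A dg PROP over any commutative ring, flat or not, gives an $\infty$-PROP, namely its derived category of modules.

To \emph{attach $r$-cells} to $\Q$ along maps $S^{r-1}\to\Q(m_i,n_i)$ is to adjoin null-homotopies of these maps universally. This can be done among small stable symmetric monoidal $\infty$-categories before passing to ind-objects, so the result $\Q'$ is again an $\infty$-PROP. If $\Q$ is connective and $r\geq1$, then $\Q'$ is connective and $\pi_0\Q\to\pi_0\Q'$ is onto. Indeed, consider the connective cover of $\Q'$, restricted to the components coming from $\Q$. It receives $\Q$ and the null-homotopies, so its map to $\Q'$ has a section.

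Let $\mathrm{Lax}(\Po)$ be the $\infty$-category of colimit-preserving lax symmetric monoidal endofunctors $R$ of $\Po$. These are the $E_\infty$-algebras in $\Po$-bimodules for Day convolution \cite{Gl}, where $R(m,n)$ is the spectrum of maps $x^n\to R(x^m)$. The identity functor corresponds to the bimodule $\Po$. Cells are attached in $\mathrm{Lax}(\Po)$ by the same universal property.

A morphism $f:\Q\to\Po$ has a right adjoint $g$, which preserves colimits and is lax symmetric monoidal. We define
$$K(f)=fg\in\mathrm{Lax}(\Po).$$
Its underlying bimodule is $\Po\Lc_\Q\Po$. Let $\bar K(f)$ be the fibre of the counit $\varepsilon:K(f)\to\Po$, and let $J(m,n)$ be the cofibre of $\Q(m,n)\to\Po(m,n)$. A map $S^r\to J(m,n)$ amounts to the attaching map of an $r$-cell together with an extension of $f$ over this cell.

\begin{thm}\label{derived}
For every morphism $f:\Q\to\Po$ of $\infty$-PROPs, there is a map $\eta:J\to\bar K(f)$ with the following property.
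\begin{itemize}
\item[(a)] If $f'$ extends $f$ over the $r$-cells given by maps $j_i:S^r\to J(m_i,n_i)$, then $K(f')$ is obtained from $K(f)$ by attaching $(r+1)$-cells along the $\eta j_i$.
\end{itemize}
Suppose moreover that $\Q$ and $\Po$ are connective and that $\pi_0(f)$ is bijective.
\begin{itemize}
\item[(b)] The morphism $f$ is an equivalence if and only if $\varepsilon:K(f)\to\Po$ is.
\item[(c)] Suppose that the algebra $\Po$ is obtained from $K(f)$ by attaching cells of dimension $2$, then $3$, and so on. Then the $\infty$-PROP $\Po$ is obtained from $\Q$ by attaching, for each of these cells, one cell of the same biarity and of dimension one less.
\end{itemize}
\end{thm}

\begin{proof}
For $R\in\mathrm{Lax}(\Po)$, let $\E_R$ be the $\infty$-category of pairs $(y,\ y\to Ry)$. We use the following results of T. Nikolaus and P. Scholze \cite[Proposition II.1.5 and Construction IV.2.1]{NS}. The $\infty$-category $\E_R$ is stable, presentable and symmetric monoidal, and its mapping spectra are the evident equalizers. The projection $\E_R\to\Po$ is conservative, symmetric monoidal and preserves colimits. The symmetric monoidal lifts of $f$ to $\E_R$ are the lax symmetric monoidal transformations $f\to Rf$. By the adjunction between $f$ and $g$ we obtain, naturally in $R$,
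\begin{equation}\label{lifts}
\mathrm{Map}_{\mathrm{Lax}(\Po)}(K(f),R)\simeq\{\text{symmetric monoidal lifts }\Q\to\E_R\text{ of }f\}.
\end{equation}

The lift associated with $\theta:K(f)\to R$ sends $x$ to a pair $(x,e)$. The spectrum of maps $(x,e)^n\to(x,e)^m$ is the fibre of
$$\delta:\Po(m,n)\to R(m,n),\qquad p\mapsto R(p)\,e^n-e^mp.$$
The lift thus provides a null-homotopy of $\delta f$, that is, a map $\eta_\theta:J\to R$. By naturality, $\eta_\theta=\theta\,\eta_{\id}$. For $\theta=\varepsilon$, the lift is $f$ followed by the section $y\mapsto(y,\id_y)$, and this gives a null-homotopy of $\varepsilon\,\eta_{\id}$. We let $\eta:J\to\bar K(f)$ be the resulting map.

(a) The map $j_i$ consists of a sphere in $\Q(m_i,n_i)$ and a null-homotopy of its image in $\Po(m_i,n_i)$. To extend a lift over the corresponding cell is to lift this null-homotopy to the fibre of $\delta$. This is the same as giving a null-homotopy of $\eta_\theta j_i=\theta\eta j_i$. By \eqref{lifts}, $K(f')$ has the required universal property. The case $\theta=\varepsilon$ shows that the identification respects the counits.

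(b) The composite $\Q\Lc_\Q\Po\to\Po\Lc_\Q\Po\to\Po$ is an equivalence, so $\bar K(f)\simeq J\Lc_\Q\Po$. Under this equivalence, $\eta$ is induced on cofibres by the difference of two maps from the arrow $\Q\to\Po$ to the arrow $\Q\Lc_\Q\Po\to\Po\Lc_\Q\Po$. As in Lemma~\ref{hurewicz}, the first, $p\mapsto p\,e^n$, is the unit, and the second, $p\mapsto e^mp$, factors through the identity arrow of $\Po$. So $\eta$ is the unit of $J$. If $J$ is $r$-connective, then so is $J\Lc_\Q\Po$, and its $\pi_r$ is $\pi_rJ\circ_{\pi_0\Q}\pi_0\Po=\pi_rJ$. Hence $J$ and $\bar K(f)$ have the same connectivity, and $\eta$ identifies their first homotopy groups.

(c) Let $K(f)=T_1\to T_2\to\cdots$ be the skeleta, with colimit $\Po$. Since $\Po$ is obtained from $T_r$ by attaching cells of dimension $>r$, the fibre $\bar T_r$ is $r$-connective. Suppose that $T_r\simeq K(f_r)$ for an extension $f_r$ of $f$ with connective source and bijective on $\pi_0$. By the proof of (b), the attaching maps $S^r\to\bar T_r$ of the next cells lift through $\eta$. By (a), the lifts define an extension $f_{r+1}$ with $K(f_{r+1})\simeq T_{r+1}$. Since $r\geq1$, its source is connective and it is bijective on $\pi_0$. By \eqref{lifts}, the colimit $f_\infty$ satisfies $K(f_\infty)\simeq\Po$. It is an equivalence by (b).
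\end{proof}

\begin{Rq}
If $\Q$ is built by cells from the PROP $\tI$ over a commutative ring, part (a) builds $K(f)$ from $\Po\Lc_{\tI}\Po$ with one commutative variable for each cell of $\Q$. This is the derived form of $\Po\circ S(I\oplus\Sigma W)\circ\Po$. The same statement holds with any base $\infty$-PROP in place of $\tI$.
\end{Rq}

\begin{thebibliography}{HLV2}

\bibitem[DM]{DM} H. Derksen, V. Makam, \emph{Invariant theory and wheeled PROPs}, arXiv:1909.00443.

\bibitem[F]{F} B. Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. 346 (2004).

\bibitem[GTV]{GTV} I. G\'alvez-Carrillo, A. Tonks, B. Vallette, \emph{Homotopy Batalin--Vilkovisky algebras}, J. Noncommut. Geom. 6 (2012).

\bibitem[GK]{GK} V. Ginzburg, M. Kapranov, \emph{Koszul duality for operads}, Duke Math. J. 76 (1994).

\bibitem[Gl]{Gl} S. Glasman, \emph{Day convolution for $\infty$-categories}, Math. Res. Lett. 23 (2016).

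\bibitem[HM]{HM} J. Hirsh, J. Mill\`es, \emph{Curved Koszul duality theory}, Math. Ann. 354 (2012).

\bibitem[HLV1]{HLV1} E. Hoffbeck, J. Leray, B. Vallette, \emph{Properadic homotopical calculus}, arXiv:1910.05027.

\bibitem[HLV2]{HLV2} E. Hoffbeck, J. Leray, B. Vallette, \emph{Simplicial properadic homotopy}, arXiv:2505.22004.

\bibitem[I]{I} I. Iwanari, \emph{Tannaka duality and stable infinity-categories}, arXiv:1409.3321.

\bibitem[L]{L} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[M]{M} M. Markl, \emph{A resolution (minimal model) of the PROP for bialgebras}, J. Pure Appl. Algebra 205 (2006).

\bibitem[MV]{MV} S. Merkulov, B. Vallette, \emph{Deformation theory of representations of prop(erad)s I}, J. reine angew. Math. 634 (2009).

\bibitem[NS]{NS} T. Nikolaus, P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[P]{P} S. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970).

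\bibitem[T]{T} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957).

\bibitem[V1]{V1} B. Vallette, \emph{Koszul duality for PROPs}, arXiv:math/0402213.

\bibitem[V2]{V2} B. Vallette, \emph{A Koszul duality for props}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[W]{W} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, I, Ann. of Math. 81 (1965); II, Proc. Roy. Soc. London Ser. A 295 (1966).

\end{thebibliography}

\end{document}
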